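\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\dfn}[1]{\textbf{#1}}

\title{Magnitude of positive definite spaces by random sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  M.\ Meckes proved that the definitions of magnitude by weight
  measures, by finite subsets, and by Hausdorff limits agree for
  compact positive definite metric spaces.  This paper derives that
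  theorem, together with the lower semicontinuity of magnitude, from
  one short lemma: the reciprocal of the magnitude is the largest
  constant that can be subtracted from the kernel $e^{-d}$ while
  leaving it positive semidefinite.  The proof needs neither
  approximation estimates nor a Hilbert space.  Meckes's finiteness
  and growth theorems for subsets of $\ell_p^n$ are then proved, with
  explicit constants, by counting the cells of a random hyperplane
  arrangement.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

Magnitude, introduced by Leinster \cite{Leinster}, measures the size
of a finite metric space $(A,d)$.  It is the sum of the entries of a
\dfn{weighting}, that is, of a vector $w \in \R^A$ with $\sum_{y}
e^{-d(x,y)} w(y) = 1$ for all $x \in A$.  A metric space is
\dfn{positive definite} if $[e^{-d(x,y)}]_{x,y \in B}$ is a positive
definite matrix for each finite subset $B$; every such $B$ then has a
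unique weighting.

The main theorem of Meckes's paper \cite{Meckes} says that the
competing extensions of magnitude to compact positive definite spaces
all agree.  It comprises Theorems 2.3, 2.4, and 2.6 and Corollary 2.7
of that paper, and is Theorem \ref{T:main} below.  The original proof
moves a measure onto a finite net and estimates the resulting change
in a quadratic form, on three separate occasions.  Its parts have
since been treated more efficiently.  Leinster and Meckes
\cite[Proposition 3.1]{LM-survey} prove semicontinuity by pushing a
weighting forward along an approximate isometry and bounding the
error.  Meckes \cite[Sections 3 and 4]{Meckes-capacity} recovers the
statements about measures by completing the finitely supported
measures to a Hilbert space, whose dual is embedded in a space of
H\"older functions.

Here both arguments are replaced by Lemma \ref{T:criterion}, whose
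proof is the computation of one expected value.  The lemma says that
an upper bound on magnitude amounts to the positive semidefiniteness
of certain matrices.  This condition involves finitely many points at
a time, is preserved under limits, and yields a Cauchy--Schwarz
inequality.  These three properties account for the three definitions.

The ingredients are old.  For finite spaces the lemma is a
rearrangement of \cite[Proposition 2.4.3]{Leinster}.  In general it
could be deduced from \cite[Section 4]{Meckes-capacity} and the
standard criterion for membership in a reproducing kernel Hilbert
space (cf.\ \cite{Aronszajn}).  The passage from sums to integrals
goes back to Mercer \cite{Mercer}, and its proof by independent
sampling is folklore.  The simplification comes from proving the lemma
first, directly, and reading the whole theorem off from it.

The same point of view shortens the proofs of the finiteness and
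growth theorems for $\ell_p^n$ \cite[Theorems 4.3 and 4.4]{Meckes}.
Those proofs use the positivity, tail asymptotics, and unimodality of
stable densities, together with Bernstein's theorem and Fourier
inversion; the Fourier method is taken further in \cite[Section
4]{LM-survey}.  For subspaces of $L_1$ there are other upper bounds,
obtained from $\ell_1$ integral geometry \cite{LM-extremal,Meckes-HT}
and from maximal energy \cite{Pendyala}.  The proof below covers all
$p \le 2$ and all powers of the metric at once, and estimates no
density.  It writes $e^{-d(x,y)}$ as the probability that $x$ and $y$
lie in the same cell of a random partition.  Such representations are
well known, both for randomly shifted grids \cite{RR,CCL}, where they
rest on P\'olya's criterion \cite{Polya}, and for Poisson hyperplanes
(see e.g.\ \cite{GW}).  The step added here is to bound magnitude by
counting the cells.

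Section \ref{S:magnitude} proves the main theorem, and Section
\ref{S:ell_p^n} treats $\ell_p^n$.  Neither uses any earlier result
about magnitude.

\section*{Notation and conventions}

Metric spaces are nonempty.  For $t > 0$ and $0 < \alpha \le 1$, the
spaces $(A,td)$ and $(A,d^\alpha)$ are written $tA$ and $A^\alpha$.
The finite signed Borel measures on $A$ form the vector space $M(A)$,
and $\abs{\mu}$ is the total variation measure of $\mu \in M(A)$.  The
Hausdorff distance is denoted by $d_H$.  The \dfn{Gromov--Hausdorff
  distance} $d_{GH}(A,B)$ is the infimum of the Hausdorff distances
between isometric copies of $A$ and $B$ in a common metric space.
Throughout, $1/0 = \infty$ and $1/\infty = 0$.

\bigskip

\section{Magnitude of compact positive definite spaces}
\label{S:magnitude}

Let $A$ be a compact positive definite metric space.  One may define
its magnitude as the supremum of the magnitudes of its finite subsets
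\cite{Leinster}, or as their limit along a sequence of finite subsets
converging to $A$ \cite{LW}.  One may also take the total mass of a
\dfn{weight measure} \cite{Willerton}, if there is one; this is a $w
\in M(A)$ with $\int_A e^{-d(x,y)} \, dw(y) = 1$ for all $x \in A$.
As in \cite{Meckes}, all three will be compared with
\begin{equation} \label{E:mag}
  \abs{A} = \sup \left\{ \frac{\mu(A)^2}{Z_A(\mu,\mu)} \,\middle\vert\,
    \mu \in M(A),\ Z_A(\mu,\mu) \neq 0 \right\},
\end{equation}
where
\[
Z_A(\mu,\nu) = \int_A \int_A e^{-d(x,y)} \, d\mu(x) \, d\nu(y).
\]
A point mass shows that $\abs{A} \in [1,\infty]$.  For $\lambda \ge
0$, define a symmetric bilinear form on $M(A)$ by
\[
Q_\lambda(\mu,\nu) = Z_A(\mu,\nu) - \lambda \mu(A) \nu(A)
= \int_A \int_A \bigl(e^{-d(x,y)} - \lambda\bigr) \, d\mu(x) \, d\nu(y).
\]

\begin{lemma} \label{T:criterion}
  For a compact positive definite metric space $A$ and a real number
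  $\lambda \ge 0$, the following are equivalent.
  \begin{enumerate}
  \item[(a)] $\abs{A} \le 1/\lambda$.
  \item[(b)] The matrix $\bigl[e^{-d(x_i,x_j)} -
    \lambda\bigr]_{i,j=1}^m$ is positive semidefinite for all $m$ and
    all $x_1, \dots, x_m \in A$, not necessarily distinct.
  \item[(c)] $Q_\lambda(\mu,\mu) \ge 0$ for all $\mu \in M(A)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) $\Rightarrow$ (b).  The quadratic form of the matrix at $a \in
  \R^m$ is $Q_\lambda(\mu,\mu)$, where $\mu = \sum_i a_i
  \delta_{x_i}$.  If $\mu \neq 0$, then $Z_A(\mu,\mu) > 0$ by positive
  definiteness, so $Q_\lambda(\mu,\mu) \ge 0$ by \eqref{E:mag}.

  (b) $\Rightarrow$ (c).  By scaling, assume that $\abs{\mu}$ is a
  probability measure, and write $d\mu = s \, d\abs{\mu}$ with $s
  \colon A \to \{-1,1\}$ Borel.  Let $X_1, \dots, X_m$ be independent
  random points with law $\abs{\mu}$.  Separating the terms with $i =
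  j$ from the others gives
  \begin{equation} \label{E:sample}
    0 \le \E \sum_{i,j=1}^m s(X_i) s(X_j)
    \bigl(e^{-d(X_i,X_j)} - \lambda\bigr)
    = m(1-\lambda) + m(m-1) \, Q_\lambda(\mu,\mu).
  \end{equation}
  Divide by $m^2$ and let $m \to \infty$.

  (c) $\Rightarrow$ (a).  Since $Z_A(\mu,\mu) \ge \lambda \mu(A)^2 \ge
  0$, each quotient in \eqref{E:mag} is at most $1/\lambda$.
\end{proof}

\medskip

The main theorem follows.  Its first part shows in particular that
\eqref{E:mag} is the original magnitude when $A$ is finite.

\begin{thm}[Meckes] \label{T:main}
  Let $A$ be a compact positive definite metric space.
  \begin{enumerate}
  \item \label{I:weight} Every weight measure $w$ for $A$ satisfies
    $w(A) = \abs{A}$.  The measures attaining the supremum in
    \eqref{E:mag} are exactly the nonzero multiples of weight
    measures.
  \item \label{I:finite} $\abs{A} = \sup \{ \abs{B} \mid B \subseteq A
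    \text{ finite} \}$.  Equivalently, finitely supported measures
    suffice in \eqref{E:mag}.
  \item \label{I:lsc} If $A_k$ are compact positive definite spaces
    with $d_{GH}(A_k,A) \to 0$, then $\abs{A} \le \liminf_k
    \abs{A_k}$.
  \item \label{I:limit} If $A_k \subseteq A$ are compact and
    $d_H(A_k,A) \to 0$, then $\abs{A_k} \to \abs{A}$.
  \end{enumerate}
\end{thm}

\begin{proof}
  (\ref{I:weight}) By the lemma, $Q_\lambda$ is positive semidefinite
  for $0 \le \lambda \le 1/\abs{A}$, and so obeys the Cauchy--Schwarz
  inequality.  If $w$ is a weight measure, the case $\lambda = 0$
  gives, as in \cite{Meckes},
  \[
  \nu(A)^2 = Z_A(w,\nu)^2 \le Z_A(w,w) Z_A(\nu,\nu) = w(A) Z_A(\nu,\nu)
  \]
  for all $\nu \in M(A)$, with equality for multiples of $w$.  Taking
  $\nu = \delta_x$ shows that $w(A) \ge 1$.  So $\abs{A} = w(A)$, and
  the nonzero multiples of $w$ attain the supremum.

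  Conversely, let $\mu$ attain the supremum and put $\lambda =
  1/\abs{A}$.  Then $\lambda \mu(A) \neq 0$ and $Q_\lambda(\mu,\mu) =
  0$.  By Cauchy--Schwarz, $Q_\lambda(\mu,\delta_x) = 0$ for all $x
  \in A$, which says that $\mu/(\lambda\mu(A))$ is a weight measure.

  (\ref{I:finite}) Condition (b) holds for $A$ if and only if it holds
  for every finite $B \subseteq A$.  Hence the same is true of
  condition (a).

  (\ref{I:lsc}) Put $\lambda = 1/\liminf_k \abs{A_k}$, and pass to a
  subsequence along which $1/\abs{A_k} \to \lambda$.  Given $x_1,
  \dots, x_m \in A$, the definition of $d_{GH}$ provides $x_1^k,
  \dots, x_m^k \in A_k$ with $d(x_i^k,x_j^k) \to d(x_i,x_j)$ for all
  $i,j$.  Thus
  \[
  \bigl[e^{-d(x_i,x_j)} - \lambda\bigr]
  = \lim_{k \to \infty} \bigl[e^{-d(x_i^k,x_j^k)} - 1/\abs{A_k}\bigr].
  \]
  By the lemma the matrices on the right are positive semidefinite.
  Hence so is their limit, and the lemma gives $\abs{A} \le
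  1/\lambda$.

  (\ref{I:limit}) This follows from (\ref{I:lsc}), since $d_{GH} \le
  d_H$ and, by \eqref{E:mag}, $\abs{A_k} \le \abs{A}$.
\end{proof}

\medskip

For completeness, here are the two variants of part (\ref{I:finite})
recorded in \cite[Theorem 2.4 and Proposition 2.5]{Meckes}.  The
\dfn{maximum diversity} $\abs{A}_+$ is defined by restricting
\eqref{E:mag} to positive measures.

\begin{prop} \label{T:variants}
  Let $A$ be a compact positive definite metric space.  Then
  $\abs{A}_+ = \sup \{ \abs{B}_+ \mid B \subseteq A \text{ finite}
  \}$.  Moreover, if $\rho$ is a finite positive measure on $A$ with
  full support, then measures with a density with respect to $\rho$
  suffice in the definitions of both $\abs{A}$ and $\abs{A}_+$.
\end{prop}

\begin{proof}
  Let $1/\lambda = \sup_B \abs{B}_+$, which is at most $\abs{A}_+$.
  Then $Q_\lambda(\nu,\nu) \ge 0$ for all $\nu$ of the form $\sum_i
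  \delta_{x_i}$.  So \eqref{E:sample} holds, with $s = 1$, for every
  probability measure $\mu$.  As before $Q_\lambda(\mu,\mu) \ge 0$,
  and so $\abs{A}_+ \le 1/\lambda$.

  For the second claim, let $\mu \neq 0$ be finitely supported, and
  replace each $\delta_x$ in $\mu$ by the normalized restriction of
  $\rho$ to the ball of radius $r$ about $x$.  This preserves total
  mass and positivity.  By continuity of the kernel, the resulting
  measures $\mu_r$ satisfy $Z_A(\mu_r,\mu_r) \to Z_A(\mu,\mu) > 0$ as
  $r \to 0$.
\end{proof}

\bigskip

\section{Magnitude in $\ell_p^n$} \label{S:ell_p^n}

As in \cite{Meckes}, $\ell_p^n$ and the other subspaces of $L_p =
L_p[0,1]$ carry the metric $\norm{x-y}_p^{\min\{1,p\}}$.  Two
classical facts are used in this section.
\begin{itemize}
\item The complement of $K$ hyperplanes in $\R^n$ has at most
  $\sum_{k=0}^n \binom{K}{k}$ components, called \dfn{cells}
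  \cite[Section 6.1]{Matousek}.
\item If $(\R^n, \norm{\cdot})$ is a subspace of $L_p$ with $0 < p \le
  2$, then $e^{-\norm{x}^p}$ is the characteristic function of a
  random vector in $\R^n$.  This is L\'evy's theorem; see
  \cite[Theorem 8.9]{BL} and apply Bochner's theorem.  For $\ell_p^n$,
  the vector has independent symmetric $p$-stable coordinates.
\end{itemize}
The second fact is the one used in \cite{Meckes} to show that these
spaces are positive definite at all.  It enters here only through the
following standard representation, also due to L\'evy.

\begin{lemma} \label{T:Levy}
  Let $(\R^n, \norm{\cdot})$ be a subspace of $L_p$, and let $0 <
  \beta \le p \le 2$.  There is a finite positive measure $\sigma$ on
  the Euclidean sphere $S^{n-1}$ such that $\norm{x}^\beta = \int
  \abs{\inprod{x}{\theta}}^\beta \, d\sigma(\theta)$ for all $x \in
  \R^n$.
\end{lemma}

\begin{proof}
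  It suffices to find a random vector $\xi$ and a constant $0 < c <
  \infty$ with $\E \abs{\inprod{x}{\xi}}^\beta = c \norm{x}^\beta$ for
  all $x$.  Then $\E \norm{\xi}_2^\beta < \infty$, and $\sigma$ is the
  distribution of $\xi/\norm{\xi}_2$ weighted by
  $\norm{\xi}_2^\beta/c$.

  If $\beta = p$, let the coordinates of $\xi$ be the functions in
  $L_p$ corresponding to the standard basis.  If $\beta < p$, let
  $\xi$ have characteristic function $e^{-\norm{x}^p}$.  Then
  $\inprod{x}{\xi}$ is distributed as $\norm{x} \eta$, where $\eta$
  has characteristic function $e^{-\abs{u}^p}$, and $c = \E
  \abs{\eta}^\beta$ is a positive multiple of
  \[
  \E \int_0^\infty \frac{1 - \cos (u\eta)}{u^{1+\beta}} \, du
  = \int_0^\infty \frac{1 - e^{-u^p}}{u^{1+\beta}} \, du \in (0,\infty).
  \qedhere
  \]
\end{proof}

\medskip

For metrics of this form, a single inequality bounds magnitude at
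every scale.

\begin{thm} \label{T:bound}
  Let $0 < \beta \le 1$, and let $d$ be a metric on $\R^n$ of the form
  \[
  d(x,y) = \int_{S^{n-1}} \abs{\inprod{x-y}{\theta}}^\beta \, d\sigma(\theta),
  \]
  with $\sigma$ a finite positive measure.  Let $A \subseteq (\R^n,d)$
  be compact with Euclidean diameter at most $D$, where $D > 0$, and
  put $\tau = \sigma(S^{n-1}) D^\beta$.  Then for all $t > 0$ and $0 <
  s \le 1$, the space $tA$ is positive definite and
  \[
  \abs{tA} \le s^{-n} \exp\bigl(\tau t s^\beta\bigr).
  \]
\end{thm}

\begin{proof}
  By Theorem \ref{T:main} (\ref{I:finite}) it suffices to treat finite
  $A$.  After normalizing $\sigma$, dilating $A$, and replacing $t$ by
  $\tau t$, one may assume that $\sigma(S^{n-1}) = D = \tau = 1$.

  First construct one random grid.  Let $\theta$, $U$, and $L$ be
  independent, where $\theta$ has law $\sigma$, $U$ is uniform on
  $[0,1]$, and $L$ has an atom of mass $\beta$ at $1$ and density
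  $\beta(1-\beta) \ell^{\beta-1}$ on $(0,1)$.  Integrating separately
  over $\{1\}$, $(0,u)$, and $(u,1)$ gives
  \begin{equation} \label{E:Polya}
    \E \min\{1, u/L\} = \beta u + (1-\beta) u^\beta + \beta(u^\beta - u)
    = u^\beta \qquad (0 \le u \le 1).
  \end{equation}
  The grid consists of the hyperplanes $\{z \mid \inprod{z}{\theta} =
  (j + U) L\}$, $j \in \mathbb{Z}$.  Almost surely none of them meets
  $A$.  Keep only those which have points of $A$ on both sides, and
  let $J$ be their number.

  Given $\theta$ and $L$, the grid separates $x, y \in A$ with
  probability $\min\{1, \abs{\inprod{x-y}{\theta}}/L\}$.  The
  conditional mean of $J$ is the width of $A$ in the direction
  $\theta$ divided by $L$, so it is at most $1/L$.  Since $1 - e^{-sJ}$
  is at most $1$ and at most $sJ$, \eqref{E:Polya} yields
  \begin{equation} \label{E:one-grid}
    \Prob(\text{$x$ and $y$ are separated}) = d(x,y),
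    \qquad
    1 - \E e^{-sJ} \le \E \min\{1, s/L\} = s^\beta.
  \end{equation}

  Now superimpose $N$ independent copies of this grid, where $N$ is an
  independent Poisson variable with mean $t$, and let $K = J_1 + \dots
  + J_N$ count the hyperplanes kept.  Since $\E z^N = e^{-t(1-z)}$,
  \eqref{E:one-grid} gives
  \[
  \Prob(\text{$x$ and $y$ lie in the same cell}) = e^{-t d(x,y)},
  \qquad
  \E e^{-sK} \ge e^{-t s^\beta}.
  \]
  The number $R$ of cells satisfies
  \[
  R \le \sum_{k=0}^n \binom{K}{k} \le s^{-n} (1+s)^K \le s^{-n} e^{sK}.
  \]
  So for every $\mu \in M(A)$, the Cauchy--Schwarz inequality gives
  \begin{equation} \label{E:cells}
    Z_{tA}(\mu,\mu) = \E \sum_{\text{cells } C} \mu(A \cap C)^2
    \ge \mu(A)^2 \, \E \frac{1}{R}
    \ge s^n e^{-t s^\beta} \mu(A)^2.
  \end{equation}

  Each pair of distinct points of $A$ is separated by one grid with
  positive probability.  Using a different grid for each pair shows
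  that, with positive probability, no cell contains two points of $A$.
  The equality in \eqref{E:cells} therefore shows that $tA$ is
  positive definite, and the inequalities give the bound on
  $\abs{tA}$.
\end{proof}

\medskip

The case $E = \ell_p^n$ of the last result contains \cite[Theorems 4.3
and 4.4]{Meckes}.

\begin{cor} \label{T:growth}
  Let $E$ be an $n$-dimensional subspace of $L_p$ with $0 < p \le 2$,
  let $0 < \alpha \le 1$, and put $\beta = \alpha \min\{1,p\}$.  For
  each compact $A \subseteq E^\alpha$ there is a $\tau < \infty$ such
  that
  \[
  \abs{tA} \le e^{\tau t} \quad (t > 0)
  \qquad \text{and} \qquad
  \abs{tA} \le e^{\tau} t^{n/\beta} \quad (t \ge 1).
  \]
  In particular $\abs{A} < \infty$, and $\abs{tA} \to 1$ as $t \to
  0^+$.
\end{cor}

\begin{proof}
  The metric of $E^\alpha$ is $\norm{x-y}_p^\beta$ with $\beta \le
  \min\{1,p\}$, so by Lemma \ref{T:Levy}, Theorem \ref{T:bound}
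  applies.  Take $s = 1$ for the first bound and $s = t^{-1/\beta}$
  for the second.
\end{proof}

\end{document}
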